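\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\cL{\mathscr L}
\newcommand\cH{\mathscr H}
\newcommand\cP{\mathscr P}
\newcommand\cQ{\mathscr Q}
\newcommand\BR{\mathbb R}
\newcommand\BC{\mathbb C}
\newcommand\hu{\mathfrak h^1}
\newcommand\la{\lambda}
\newcommand\Om{\Omega}
\newcommand\vep{\varepsilon}
\newcommand\wrt{\,\mathrm d}
\newcommand\jb[1]{\langle #1\rangle}
\newcommand\opn[2]{|\!|\!|#1|\!|\!|_{#2}}

\begin{document}

\title[The optimal domain for spectral multipliers]{The optimal domain for spectral multipliers\\ on manifolds of exponential growth}
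\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a complete Riemannian manifold with Ricci curvature bounded from below, volume growth of exponential rate $2\beta$, and bottom of the spectrum $b$. We prove a Mihlin--H\"ormander theorem for the Laplace--Beltrami operator in which the multiplier need only be holomorphic inside the union of the $L^p$ spectra of the hyperbolic spaces whose bottom of the spectrum lies between $b$ and $\beta^2$. For $p=1$ we obtain estimates on the Goldberg space $\hu(M)$ and weak type $1$ estimates, on a domain which does not depend on $b$. Our domain is strictly smaller than that of Taylor's theorem whenever $b<\beta^2$, and it is optimal for all $b$, $\beta$ and $p\neq2$. An analogous theorem is proved for graphs.
\end{abstract}

\maketitle

\section{Introduction}

Denote by $-\cL$ the Laplace--Beltrami operator on a complete $n$-dimensional Riemannian manifold $M$ with Ricci curvature bounded from below, by $b$ the bottom of the $L^2$ spectrum of $\cL$, and by $2\beta$ an exponential rate of growth for the volume of balls (see \eqref{f: growth}). Then $b\le\beta^2$. It has been known since the work of Clerc and Stein \cite{CS} that the boundedness of $F(\cL)$ on $L^p(M)$, $p\ne2$, may force $F$ to be holomorphic. The purpose of this paper is to determine, in terms of $b$ and $\beta$, the domain on which holomorphy has to be assumed.

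Set $\delta=|1-2/p|$. Taylor \cite{T1}, building on \cite{CGT}, proved a multiplier theorem on manifolds with strongly bounded geometry, with the domain
$$
T_p=\{b+\zeta^2:|\Im\zeta|\le\delta\beta\}.
$$
Hardy space estimates were obtained by Taylor \cite{T2}, by Mauceri, Meda and Vallarino \cite{MMV}, and by Meda and Volpi \cite[Thm~10.2]{MV}, always with the domain $T_1$. Charalambous and Lu \cite{ChL} showed that $T_p$ contains the $L^p$ spectrum without any assumption on the injectivity radius.

These results are sharp on symmetric spaces of the noncompact type \cite{CS,A}, where $b=\beta^2$. This equality is, however, exceptional. When it fails, $T_1$ contains negative numbers, and the theorems above do not even apply to $(\vep+\cL)^{-1}$ for small positive $\vep$. For a similar reason, the endpoint estimates of \cite{MMV} for multipliers that are singular at the origin require that $b=\beta^2$.

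We show that the correct domain is
\begin{equation}\label{f: Omega}
\Om_p=\bigcup_{\sqrt b\le\gamma\le\beta}P_p(\gamma),
\qquad\text{where}\qquad
P_p(\gamma)=\{\gamma^2+\zeta^2:|\Im\zeta|\le\delta\gamma\}.
\end{equation}
The set $P_p(\gamma)$ is the $L^p$ spectrum of a hyperbolic space with bottom of the spectrum $\gamma^2$ \cite{DST}. Our main result, Theorem~\ref{t: main}, states that if $F$ is holomorphic in the interior of $\Om_p$ and satisfies there the condition
$$
|F^{(j)}(\la)|\le C\,|\la|^{-j}
$$
up to an explicit finite order, then $F(\cL)$ is bounded on $L^p(M)$ if $p>1$, and is of weak type $1$ if $p=1$. If $p=1$ and $|\la|$ is replaced by $1+|\la|$, then $F(\cL)$ is bounded on the space $\hu(M)$ of \cite{MV}. Conversely, for all $n$, $b$ and $\beta$ there is a manifold on which every continuous $L^p$ multiplier is holomorphic in the interior of $\Om_p$ (Theorem~\ref{t: sharp}). We make no claim of optimality for the number of derivatives.

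Note that
$$
\Om_1=\{\la:(\Im\la)^2\le4\beta^2\Re\la\}=T_1+(\beta^2-b).
$$
Thus the operator $\sqrt{\cL-b}$ in \cite{T2,MV} may be replaced by $\sqrt{\cL-\beta^2}$, and the spectral gap plays no role when $p=1$. In particular, if $\mathrm{Ric}\ge-(n-1)$, then the domain of the multiplier theorem on hyperbolic space works on $M$ as well. The weak type estimate covers the bounded strongly singular multipliers of \cite{MMV}, where such estimates were considered out of reach on general manifolds. Unions of parabolic regions as in \eqref{f: Omega} occur in the work of Charalambous and Rowlett \cite{ChR}, as \emph{lower} bounds for the $L^p$ spectra of conformally compact manifolds; the upper bound given there is $T_p$.

In Section~\ref{s: graphs} we prove the corresponding theorem for random walks on graphs, with homogeneous trees as models. For spaces of subexponential growth, where the spectrum does not depend on $p$, see \cite{Stu,BHK}.

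Earlier proofs pass from $L^2$ to $L^1$ by Schwarz's inequality, and this produces $T_1$. Instead, we estimate $e^{-z\cL}$ on a weighted $L^q$ space whose exponent depends on the complex time, namely $q=2/\sin^2(\arg z)$. The computation combines Davies' exponential weights \cite{Da} with the $L^q$ dissipativity of \cite{LP}. Weighted $L^q$ estimates have been used before for other purposes (see, for instance, \cite{ELSV}); what matters here is the exact constant and the choice of $q$. The other values of $p$ are reached by complex interpolation on a domain that is not a strip, in the spirit of \cite{CCRSW}.

To pass from the semigroup to multipliers we use the local--global splitting of \cite{CGT,T1} and the calculus of Dyn'kin \cite{Dy}. Singularities at the origin are treated by means of the theorem of Carbonaro and Dragi\v cevi\'c \cite{CaD} when $p>1$. When $p=1$ we adapt the obstacle method recently used for Riesz transforms (see \cite{CJLL,Ou} and the references therein).

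The letter $C$ stands for a constant, not necessarily the same at each occurrence, which may depend on $M$, on $p$ and on the fixed parameters in each statement. We write $\jb\la=1+|\la|$, and $\opn Tp$ for the operator norm of $T$ on $L^p$.

\section{Notation and geometric assumptions}

Until the end of Section~\ref{s: sharp}, $M$ is a complete connected noncompact Riemannian manifold of dimension $n\ge2$, with Ricci curvature bounded from below. Denote by $\mu$ its measure and by $V(x,r)$ the measure of the ball $B_r(x)$. We fix $\alpha\ge0$ and $\beta>0$ such that
\begin{equation}\label{f: growth}
V(x,r)\le C\,r^\alpha e^{2\beta r}\,V(x,1)\qquad\forall x\in M\quad\forall r\ge1.
\end{equation}
When the injectivity radius is positive this is the growth condition of \cite{MMV,MV}. By the Bishop--Gromov theorem, \eqref{f: growth} holds with $\alpha=0$ and $2\beta=(n-1)\kappa$ if $\mathrm{Ric}\ge-(n-1)\kappa^2$ with $\kappa>0$. Furthermore,
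\begin{equation}\label{f: doubling}
V(x,R)\le C\,(R/r)^n\,V(x,r)\qquad\text{if }0<r\le R\le4.
\end{equation}
The test functions $e^{-a\,d(x,\cdot)}$, $a>\beta$, give Brooks' inequality $b\le\beta^2$ \cite{Br}.

Set $\cH_z=e^{-z\cL}$ for $\Re z\ge0$, and denote by $h_t$ the heat kernel. If $0<t\le1$, then
\begin{equation}\label{f: heat}
h_t(x,y)\le\frac{C}{V(x,\sqrt t)}\,e^{-d(x,y)^2/(Ct)}
\qquad\text{and}\qquad
|\nabla\cH_tf|^2\le\frac Ct\,\cH_t(|f|^2)
\end{equation}
(see \cite{LY} and \cite[Thm~4.7.2]{BGL}). If $1<q<\infty$, then $\cH_z$ is a contraction on $L^q(M)$ whenever $\cos(\arg z)\ge|1-2/q|$, and it is a holomorphic semigroup on $L^q(M)$ inside this sector \cite{LP}.

Recall that a $q$-atom is a function $a$ supported in a ball $B$ with $\|a\|_q\le\mu(B)^{-1/q'}$, such that either $B$ has radius $1$ (global atom), or $B$ has radius at most $1$ and $\int a\wrt\mu=0$ (standard atom). The corresponding atomic space is $\hu(M)$. We shall use the following results of \cite{MV}.
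\begin{itemize}
\item The space $\hu(M)$ depends neither on $q$ in $(1,\infty)$ nor on the choice of $1$ as the scale (Sections 3 and 6 therein).
\item The spaces $L^p(M)$, $1<p<2$, are complex interpolation spaces between $\hu(M)$ and $L^2(M)$ (Theorem~8.1).
\item An $L^2$ bounded operator that maps $2$-atoms into a bounded subset of $\hu(M)$ is bounded on $\hu(M)$ (Section~9, and the beginning of the proof of Theorem~10.2).
\end{itemize}

Henceforth $p$ is in $[1,\infty)\setminus\{2\}$ and $\delta=|1-2/p|$. Given $z=|z|e^{i\theta}$, we write $c=\cos\theta$ and $s=\sin\theta$. Denote by $\Om_p^\circ$ the interior of $\Om_p$ and by $S_p$ the open sector $\{\la\ne0:|\arg\la|<\arcsin\delta\}$, and set
$$
\omega_p(z)=\sup\{\Re(-z\la):\la\in\Om_p\}.
$$

\begin{lemma}\label{l: Omega}
The following hold:
\begin{enumerate}
\item[(i)] $\Om_p$ is closed, convex, symmetric about $\BR$ and stable under translations to the right, and $[b,\infty)\subset\Om_p\subset P_1(\beta)$;
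\item[(ii)] if $z\neq0$, then $\omega_p(z)$ is finite exactly when $c>0$, and
$$
\omega_p(z)=\beta^2|z|\,\frac{\delta^2-c^2}{c}\quad\text{if }0<c\le\delta,
\qquad
\omega_p(z)=b\,|z|\,\frac{\delta^2-c^2}{c}\quad\text{if }c\ge\delta.
$$
If $0<c<\delta$, then the supremum is attained at a single point, whose real part is at least $\delta^2\beta^2\tan^2\theta$;
\item[(iii)] $\Om_p^\circ\subset S_p$. If $p>1$ and $b=0$, then these two sets agree near the origin. If $p>1$ and $b>0$, then $0\notin\Om_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\gamma>0$, then
$$
P_p(\gamma)=\gamma^2P_p(1)=\Big\{x+iy:x\ge\gamma^2(1-\delta^2)+\frac{y^2}{4\delta^2\gamma^2}\Big\}.
$$
Hence $\Om_p$ is the union of the dilates $\rho P_p(1)$, $b\le\rho\le\beta^2$, of a convex set, and is therefore convex. The rest of (i) is clear. If $c>0$, then the maximum of $\Re(-z\la)$ on $P_p(\gamma)$ is $\gamma^2|z|(\delta^2-c^2)/c$, and it is attained only at the boundary point with $y=2\delta^2\gamma^2\tan\theta$. This gives (ii). When $p>1$, the case $c=\delta$ shows that $P_p(\gamma)$ lies in $\overline{S_p}$ and touches both its boundary rays away from $0$, and (iii) follows.
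\end{proof}

\section{Weighted estimates for the heat semigroup}

\begin{proposition}\label{p: weighted}
Suppose that $2\le q<\infty$, $\sigma=1-2/q$ and $c>\sigma$. The following hold for every $f$ in $L^q(M)$:
\begin{enumerate}
\item[(i)] if $\varphi$ is a bounded real function with Lipschitz constant at most $k$, then
$$
\|e^\varphi\cH_zf\|_q\le\exp\Big(\frac{k^2|z|\,c}{c^2-\sigma^2}\Big)\,\|e^\varphi f\|_q;
$$
\item[(ii)] $\|\cH_zf\|_q\le\exp\big(-b\,|z|\,(c^2-\sigma^2)/c\big)\,\|f\|_q$.
\end{enumerate}
\end{proposition}

\begin{proof}
First we prove (i). We may assume that $f$ is in $C_c^\infty(M)$. Then $u=\cH_{te^{i\theta}}f$ is a differentiable function of $t$ with values in $L^2\cap L^q$, and
$$
\frac{\mathrm d}{\mathrm dt}\|e^\varphi u\|_q^q=-q\,I,
\qquad\text{where}\qquad
I=\Re\Big(e^{i\theta}\int_M\cL u\;e^{q\varphi}|u|^{q-2}\,\overline u\wrt\mu\Big).
$$
The functions $v_N=e^{q\varphi}\min(|u|,N)^{q-2}\,\overline u$ belong to $W^{1,2}(M)$. By dominated convergence, $I$ is the limit of $\int\Re(e^{i\theta}\,\nabla u\cdot\nabla v_N)\wrt\mu$ as $N\to\infty$. Here the dot is complex bilinear, and we use only values of $N$ for which $\{|u|=N\}$ is a null set.

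The integrand vanishes almost everywhere on $\{u=0\}$. On $\{|u|>N\}$ it is at least
$$
N^{q-2}e^{q\varphi}\big(c\,|\nabla u|^2-qk\,|u|\,|\nabla u|\big)\ge-\frac{q^2k^2}{4c}\,e^{q\varphi}|u|^q,
$$
and the integral of the right hand side over this set tends to $0$. On $\{0<|u|<N\}$ write $\nabla u=u\,(X+iY)$, with $X$ and $Y$ real. There the integrand equals
$$
e^{q\varphi}|u|^q\,\big[Q+q\,(cX-sY)\cdot\nabla\varphi\big],
$$
where $Q=c\,(q-1)|X|^2+c\,|Y|^2-s\,(q-2)\,X\cdot Y$. Set $D=q^2(c^2-\sigma^2)/4$, which is also equal to $q-1-q^2s^2/4$. By expanding the squares we see that
\begin{equation}\label{f: squares}
\begin{aligned}
c\,Q&=D\,|cX-sY|^2+\big|\tfrac q2\,cs\,X+(1-\tfrac q2s^2)\,Y\big|^2\\
&=D\,|X|^2+\big|cY-(\tfrac q2-1)\,sX\big|^2.
\end{aligned}
\end{equation}
The first identity gives
$$
Q+q\,(cX-sY)\cdot\nabla\varphi\ge-\frac{q^2k^2c}{4D}=-\frac{k^2c}{c^2-\sigma^2}.
$$
Thus $I\ge-k^2c\,(c^2-\sigma^2)^{-1}\|e^\varphi u\|_q^q$, and (i) follows by integration in $t$.

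To prove (ii), take $\varphi=0$ and $k=0$. By the second identity in \eqref{f: squares},
$$
\int_M\Re(e^{i\theta}\nabla u\cdot\nabla v_N)\wrt\mu
\ge\frac{c^2-\sigma^2}{c}\int_M\big|\nabla\min(|u|,N)^{q/2}\big|^2\wrt\mu.
$$
The last integral is at least $b\,\|\min(|u|,N)\|_q^q$. Hence $I\ge b\,c^{-1}(c^2-\sigma^2)\|u\|_q^q$, as required.
\end{proof}

\begin{corollary}\label{c: weighted}
Suppose that $z=t+i\tau$, with $t>0$ and $\tau\ne0$, and set $q=2|z|^2/\tau^2$. Then for all $a>0$, $x$ in $M$ and $f$ in $L^2\cap L^\infty$
$$
\Big[\int_M|\cH_zf|^q\,e^{-2a\,d(x,\cdot)}\wrt\mu\Big]^{1/q}
\le e^{a^2\tau^2/t}\,\Big[\int_M|f|^q\,e^{-2a\,d(x,\cdot)}\wrt\mu\Big]^{1/q}.
$$
\end{corollary}

\begin{proof}
Here $\sigma=c^2<c$. Apply Proposition~\ref{p: weighted}~(i) with $\varphi=-(2a/q)\min(d(x,\cdot),R)$, so that $k=as^2$ and the exponent is $a^2s^2|z|/c=a^2\tau^2/t$. Then let $R\to\infty$.
\end{proof}

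\section{Estimates for the operator $\cH_z$}

In this section we show that, up to polynomial factors, the norm of $\cH_z$ on $L^p(M)$ is at most the supremum of $|e^{-z\la}|$ on $\Om_p$.

\begin{theorem}\label{t: heat}
There exists a constant $C$ such that, whenever $\Re z>0$,
$$
\opn{\cH_z}p\le C\,\big[c^{-n}\,(1+|z|/c)^{\alpha+1}\big]^{\delta/2}\,e^{\omega_p(z)}.
$$
\end{theorem}

\begin{proof}
\emph{The case $p=1$.} Write $z=t+i\tau$ and $\ell=\tau^2/t$, so that $\omega_1(z)=\beta^2\ell$ and $\ell\le|z|/c$. We may assume that $\tau\ne0$. By duality it suffices to estimate $\|\cH_zf\|_\infty$ for $f$ in $L^2(M)$ with $|f|\le1$. Set
$$
\eta=\tfrac12\min(t,c^2),\qquad\ell'=\frac{\tau^2}{t-\eta},\qquad
R=\max(\ell,\sqrt\ell,\sqrt\eta),\qquad a=\beta+\frac1R.
$$
Then $\ell'\le\min(2\ell,\ell+1)$. Therefore $a^2\ell'\le\beta^2\ell+C$, and also $a^2\eta\le C$. The last inequality and \eqref{f: heat} give $h_\eta(x,y)\le C\,V(x,\sqrt\eta)^{-1}e^{-2a\,d(x,y)}$.

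Write $\cH_z=\cH_\eta\cH_{z-\eta}$, and set $q=2|z-\eta|^2/\tau^2$. By Jensen's inequality and Corollary~\ref{c: weighted},
\begin{equation}\label{f: Jensen}
|\cH_zf(x)|\le e^{a^2\ell'}\,\Big[\frac{C}{V(x,\sqrt\eta)}\int_Me^{-2a\,d(x,\cdot)}\wrt\mu\Big]^{1/q}.
\end{equation}
The integral equals $2a\int_0^\infty e^{-2ar}V(x,r)\wrt r$. If $R\ge1$, then $R=\ell$ and this is at most $C\ell^{\alpha+1}V(x,1)$, by \eqref{f: growth}. If $R<1$, then it is at most $C\,V(x,R)$, because $a\le C/R$ and $V(x,r)\le C(1+r/R)^{n+\alpha}e^{2\beta r}V(x,R)$.

Next, $c^2\ell\le t$, so that
$$
\min(R,1)^2=\max\big(\min(\ell,1),\eta\big)\le2\eta/c^2.
$$
By \eqref{f: doubling}, the bracket in \eqref{f: Jensen} is therefore at most $C\,c^{-n}(1+\ell)^{\alpha+1}$. Since $q\ge2$, the required estimate follows.

\emph{The case $p>1$.} By duality we may assume that $p>2$. If $c\ge\delta$, then the estimate follows from Proposition~\ref{p: weighted}~(ii) and \cite{LP}. Suppose that $c<\delta$, and set $T=\delta|z|/c$ and $w_0=T/z$. Then $\Re w_0=\delta$ and $|w_0|=\delta/c>1$, so that $w_0$ belongs to
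$$
U=\{w:0<\Re w<1,\ |w|>1\}.
$$
Take simple functions $f$ and $g$ with $\|f\|_p=\|g\|_{p'}=1$, and set
$$
f_w=f\,|f|^{p(w_0-w)/2},\qquad g_w=g\,|g|^{p'(w-w_0)/2}.
$$
If $1-2/q=\Re w$, then $\|f_w\|_q=\|g_w\|_{q'}=1$. The function
$$
\Phi(w)=e^{-\beta^2T(w-1/w)}\int_M(\cH_{T/w}f_w)\,g_w\wrt\mu
$$
is holomorphic in $U$, and bounded and continuous in $\overline U$. We estimate it on the three parts of $\partial U$.
\begin{itemize}
\item If $\Re w=0$, then $w-1/w$ is imaginary and $\cH_{T/w}$ is unitary on $L^2(M)$. Hence $|\Phi(w)|\le1$.
\item If $|w|=1$, then $w-1/w$ is imaginary and $\cos\arg(T/w)=\Re w=1-2/q$. Hence $\cH_{T/w}$ is a contraction on $L^q(M)$, and $|\Phi(w)|\le1$.
\item If $\Re w=1$, then $\cos\arg(T/w)=1/|w|$ and $\omega_1(T/w)=\beta^2T\Re(w-1/w)$. By the first part of the proof, $|\Phi(w)|\le C|w|^{n/2}(1+T)^{(\alpha+1)/2}$.
\end{itemize}
Set $\Lambda=|w_0|^{n/2}(1+T)^{(\alpha+1)/2}$. Since $\Lambda\ge1$ and $|w|\le|w_0|(1+|w-w_0|)$, the function $\Phi(w)\Lambda^{-w}e^{(w-w_0)^2}$ is bounded by $C$ on $\partial U$. It vanishes at infinity, so that $|\Phi(w_0)|\le C\Lambda^\delta$ by the maximum principle. To conclude, observe that $|w_0|\le1/c$, $T\le|z|/c$ and $\beta^2T\Re(w_0-1/w_0)=\omega_p(z)$.
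\end{proof}

For $\la\notin\Om_p$, denote by $\rho(\la)$ the distance from $\la$ to $\Om_p$, and set $\vep(\la)=\rho(\la)\jb\la^{-1/2}$.

\begin{corollary}\label{c: resolvent}
The $L^p$ spectrum of $\cL$ is contained in $\Om_p$, and
$$
\opn{(\cL-\la)^{-1}}p\le C\,\frac{\jb\la^{n/4}}{\rho(\la)}\,\Big[1+\frac1{\vep(\la)}\Big]^{(\alpha+1)/2}\qquad\forall\la\notin\Om_p.
$$
\end{corollary}

\begin{proof}
Denote by $\la^*$ the point of $\Om_p$ nearest to $\la$, and define $\theta$ by $e^{i\theta}(\la^*-\la)=\rho(\la)$. By convexity, $\Re\big(e^{i\theta}(\zeta-\la)\big)\ge\rho(\la)$ for all $\zeta$ in $\Om_p$. Thus $\omega_p(e^{i\theta})$ is attained at $\la^*$, and it equals $-\Re(e^{i\theta}\la)-\rho(\la)$. By Lemma~\ref{l: Omega}~(ii), $c>0$ and $c^{-2}\le C\jb{\la^*}\le C\jb\la$. On $L^2(M)$ we have
$$
(\cL-\la)^{-1}=e^{i\theta}\int_0^\infty e^{te^{i\theta}\la}\,\cH_{te^{i\theta}}\wrt t.
$$
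By Theorem~\ref{t: heat}, the norm of this operator on $L^p(M)$ is at most
$$
C\,c^{-n/2}\int_0^\infty(1+t/c)^{(\alpha+1)/2}\,e^{-t\rho(\la)}\wrt t,
$$
which gives the estimate. The resolvent identity linking $(\cL-\la)^{-1}$ and $(\cL+1)^{-1}$ extends by density to $L^p(M)$, so that $\la$ is not in the $L^p$ spectrum.
\end{proof}

\section{Spectral multipliers}

\begin{definition}
For $F$ holomorphic in $\Om_p^\circ$ and $J$ a positive integer, set
$$
\|F\|_{p;J}=\max_{0\le j\le J}\,\sup_{\la\in\Om_p^\circ}\jb\la^j|F^{(j)}(\la)|,
\qquad
[F]_{p;J}=\max_{0\le j\le J}\,\sup_{\la\in\Om_p^\circ}|\la|^j|F^{(j)}(\la)|.
$$
\end{definition}

If $\|F\|_{p;J}$ is finite, then $F$ extends continuously to $\Om_p$, and $F(\cL)$ is defined by the spectral theorem. If only $[F]_{p;J}$ is finite, then $F$ extends continuously to $\Om_p\setminus\{0\}$, and we let $F(0)$ be any number of modulus at most $[F]_{p;J}$. The choice is immaterial, for the projection onto the kernel of $\cL$ is a contraction on every $L^q(M)$.

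\begin{theorem}\label{t: main}
Suppose that $J$ is an integer $>1+\frac12\max(n,\alpha+1)$. There exists a constant $C$ such that the following hold:
\begin{enumerate}
\item[(i)] $F(\cL)$ is bounded on $\hu(M)$, with norm at most $C\,\|F\|_{1;J}$;
\item[(ii)] if $p>1$, then $F(\cL)$ is bounded on $L^p(M)$, with norm at most $C\,[F]_{p;J}$;
\item[(iii)] $F(\cL)$ is of weak type $1$, with constant at most $C\,[F]_{1;3J+2}$.
\end{enumerate}
\end{theorem}

In this section we prove (i), and also (ii) with $\|F\|_{p;J}$ in place of $[F]_{p;J}$. The proof will be completed in Section~\ref{s: singular}. We need three lemmata, in which $J$ is as in the theorem.

\begin{lemma}\label{l: global}
Suppose that $N>1+n/2$, that $G$ is holomorphic in $\Om_p^\circ$, and that $|G^{(j)}(\la)|\le\jb\la^{-(N+j)/2}$ for $0\le j\le J$. Then $\opn{G(\cL)}p\le C$.
\end{lemma}

\begin{proof}
The derivatives of $G$ of order less than $J$ extend continuously to $\Om_p$. Denote by $G_\zeta$ the Taylor polynomial of degree $J-1$ at the point $\zeta$ of $\Om_p$. Take a Whitney decomposition $\{Q\}$ of $\BC\setminus\Om_p$, the associated partition of unity $\{\psi_Q\}$, and points $\zeta_Q$ of $\Om_p$ nearest to $Q$ \cite[Ch.~VI]{St}. Extend $G$ to $\BC$ by setting
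$$
\widetilde G=\sum_{Q:\ \operatorname{diam}Q\le\jb{\zeta_Q}^{1/2}}\psi_Q\,G_{\zeta_Q}\qquad\text{in }\BC\setminus\Om_p.
$$
Near $\Om_p$ this is Whitney's extension, so that $\widetilde G$ is locally Lipschitz.

Suppose that $\la\notin\Om_p$ is in the support of $\widetilde G$. Then $\vep(\la)\le C$. Moreover, for each $Q$ such that $\la\in\operatorname{supp}\psi_Q$ we have $|\la-\zeta_Q|\le C\rho(\la)$ and $|\nabla\psi_Q|\le C/\rho(\la)$, and $\jb{\zeta_Q}$ is comparable to $\jb\la$. In particular $|G_{\zeta_Q}(\la)|\le C\jb\la^{-N/2}$, and $\widetilde G$ vanishes at infinity. We claim that
\begin{equation}\label{f: dbar}
|\overline\partial\widetilde G(\la)|\le C\,\vep(\la)^{J-1}\jb\la^{-(N+1)/2}.
\end{equation}
If one of these squares is omitted from the sum, then $\vep(\la)\ge1/C$ and the claim is clear. Otherwise $\overline\partial\widetilde G=\sum_Q(\overline\partial\psi_Q)(G_{\zeta_Q}-G_{\la^*})$ at $\la$, where $\la^*$ is the point of $\Om_p$ nearest to $\la$. Taylor's formula on the convex set $\Om_p$ gives
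$$
|G_{\zeta_Q}(\la)-G_{\la^*}(\la)|\le C\rho(\la)^J\jb\la^{-(N+J)/2},
$$
and \eqref{f: dbar} follows.

By the Cauchy--Pompeiu formula and the spectral theorem,
$$
G(\cL)=\frac1\pi\int_{\BC\setminus\Om_p}\overline\partial\widetilde G(\la)\,(\cL-\la)^{-1}\wrt A(\la),
$$
where $A$ is the area measure. The set where $\jb\la$ is comparable to $2^k$ and $\vep(\la)$ is comparable to $2^{-l}$ has area at most $C\,2^{3k/2-l}$. By \eqref{f: dbar} and Corollary~\ref{c: resolvent}, whose estimate also holds trivially on $L^2(M)$, the integral converges in the operator norms of both $L^2(M)$ and $L^p(M)$, and it is dominated by
$$
C\sum_{k\ge0}\,\sum_{l\ge-C}2^{k(1+n/2-N)/2}\;2^{-l(J-1-(\alpha+1)/2)}<\infty.\qedhere
$$
\end{proof}

\begin{lemma}\label{l: smoothing}
If $\nu>0$, then $(1+\cL)^{-\nu}$ is bounded from $L^1(M)$ to $\hu(M)$.
\end{lemma}

\begin{proof}
Choose $q$ in $(1,2)$ such that $n/(2q')<\nu$. Let $\{B_i\}$ be the unit balls centred at the points of a maximal $1$-separated set. By \eqref{f: doubling} and chaining along geodesics, at most $Ce^{CR}$ of them meet a given ball of radius $R$. By decomposing $g$ into global $q$-atoms, we see that $\|g\|_{\hu}\le C\|g\|_*$, where
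$$
\|g\|_*=\sum_i\mu(B_i)^{1/q'}\|g\|_{L^q(B_i)}.
$$
Suppose that $t\le1$. Since $\|h_t(\cdot,y)\|_1\le1$, \eqref{f: doubling} and \eqref{f: heat} give
$$
\|h_t(\cdot,y)\|_*\le\sum_i\Big[\mu(B_i)\sup_{B_i}h_t(\cdot,y)\Big]^{1/q'}
\le C\,t^{-n/(2q')}\sum_ie^{-d(y,B_i)^2/C}\le C\,t^{-n/(2q')}.
$$
Hence $\|\cH_tf\|_*\le C\min(t,1)^{-n/(2q')}\|f\|_1$ for all $t>0$. Now integrate against $t^{\nu-1}e^{-t}\wrt t/\Gamma(\nu)$.
\end{proof}

Fix an even Schwartz function $\Theta$ on $\BR$ whose Fourier transform is supported in $[-1,1]$ and equals $1$ near $0$. Then $\Theta$ is entire and decays rapidly in horizontal strips, and convolution with $\Theta$ reproduces polynomials. Given a bounded even function $m$ on $\BR$ and $r$ in $(0,1]$, set
$$
m_r(\zeta)=\int_\BR m(u)\,r\,\Theta\big(r(\zeta-u)\big)\wrt u.
$$
If $|m^{(j)}(\xi)|\le\jb\xi^{-j}$ for $j\le J$, and $P_\xi$ is the Taylor polynomial of $m$ of degree $J-1$ at $\xi\ne0$, then
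\begin{equation}\label{f: Taylor}
|m(u)-P_\xi(u)|\le C\,|u-\xi|^J\,|\xi|^{-J}\qquad\forall u\in\BR.
\end{equation}
This follows from Taylor's formula if $|u-\xi|\le|\xi|/2$, and by estimating each term separately otherwise.

\begin{lemma}\label{l: local}
Suppose that $m$ is even and that $|m^{(j)}(\xi)|\le\jb\xi^{-j}$ for $0\le j\le J$. Then $m_1(\sqrt\cL)$ is bounded on $\hu(M)$, and on $L^p(M)$ if $p>1$, with norm at most $C$.
\end{lemma}

\begin{proof}
By interpolation and duality it suffices to prove that $\|m_1(\sqrt\cL)a\|_{\hu}\le C$ for every $2$-atom $a$. By finite propagation speed \cite{CGT}, $m_r(\sqrt\cL)$ enlarges supports by at most $r$. Together with the $L^2$ bound, this settles the case of global atoms.

Suppose that $a$ is a standard atom supported in $B=B_R(y)$. Then $m_r(\sqrt\cL)a$ has vanishing integral. Indeed, $m_r(\xi)=m_r(0)+\xi^2\widetilde m(\xi)$, where $\widetilde m$ is bounded on $\BR$, even and of exponential type at most $r$. Hence $m_r(\sqrt\cL)\psi=m_r(0)$ on $B$ for every test function $\psi$ equal to $1$ on $B_3(y)$, and the assertion follows by duality.

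We claim that
\begin{equation}\label{f: atom}
\|(1+r^2\cL)^{-J/2}a\|_2\le C\,(R/r)\,V(y,r)^{-1/2}\qquad\text{if }R\le r\le1.
\end{equation}
Suppose that $\|g\|_2=1$. By \eqref{f: doubling} and \eqref{f: heat},
$$
\sup_B|\nabla\cH_{r^2t}\,g|\le C\,r^{-1}V(y,r)^{-1/2}\,(1+t^{-1/2-n/4})\qquad\forall t>0.
$$
Since $J>1+n/2$, we may integrate against $t^{J/2-1}e^{-t}\wrt t$. It follows that the oscillation of $(1+r^2\cL)^{-J/2}g$ on $B$ is at most $C(R/r)V(y,r)^{-1/2}$, and the cancellation of $a$ gives \eqref{f: atom}.

Let $r_0$ be the power of $2$ in $[R,2R)$, and write $m_1=m_{r_0}+\sum_r(m_{2r}-m_r)$, where $r$ runs over the powers of $2$ in $[r_0,1/2]$. The function $m_{r_0}(\sqrt\cL)a$ is a bounded multiple of a standard atom supported in $B_{3R}(y)$. By \eqref{f: Taylor}, $|m_r(\xi)-m(\xi)|\le C(1+r|\xi|)^{-J}$. Hence, by \eqref{f: atom}, $(m_{2r}-m_r)(\sqrt\cL)a$ is $CR/r$ times a standard atom supported in $B_{3r}(y)$. Summing over $r$ concludes the proof.
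\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: main}: regular multipliers]
Assume that $\|F\|_{p;J}\le1$, and set $f(\zeta)=F(\zeta^2)$. Suppose that $\zeta=\xi+i\eta$, that $\xi>\beta+1$ and that $\zeta^2\in\Om_p^\circ$. By Lemma~\ref{l: Omega}~(i), $|\eta|\le\beta$ and $f$ is holomorphic on the whole segment $[\xi,\zeta]$. On this segment $|f^{(j)}|\le C\xi^{-j}$ for $j\le J$.

Define $m=\chi f$ on $\BR$, where $\chi$ is smooth and even, vanishes on $[-\beta-1,\beta+1]$, and equals $1$ outside $[-\beta-2,\beta+2]$. Then Lemma~\ref{l: local} applies to $m/C$. Since $m_1$ is even and entire, there is an entire function $F_0$ such that $F_0(\zeta^2)=m_1(\zeta)$. Set $G=F-F_0$.

If $\zeta$ is as above and $\xi>\beta+2$, then $|(f-P_\xi)^{(j)}(\zeta)|\le C\xi^{-J}$ for $j\le J$, by Taylor's formula on $[\xi,\zeta]$. By \eqref{f: Taylor}, the same bound holds for
$$
(m_1-P_\xi)^{(j)}(\zeta)=\int_\BR(m-P_\xi)(u)\,\Theta^{(j)}(\zeta-u)\wrt u,
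$$
and hence for $(f-m_1)^{(j)}(\zeta)$. Since $\mathrm d/\mathrm d\la=(2\zeta)^{-1}\mathrm d/\mathrm d\zeta$, we obtain
$$
|G^{(j)}(\la)|\le C\,\jb\la^{-(J+j)/2}\qquad\forall\la\in\Om_p^\circ\quad\forall j\le J
$$
(on bounded sets this follows from Cauchy's estimates for $F_0$). By Lemma~\ref{l: global}, $G(\cL)$ is bounded on $L^p(M)$. Together with Lemma~\ref{l: local}, this gives
\begin{equation}\label{f: regular}
\opn{F(\cL)}p\le C\,\|F\|_{p;J}\qquad\text{if }p>1.
\end{equation}
If $p=1$, choose $\nu>0$ such that $J-2\nu>1+n/2$. Lemma~\ref{l: global}, with $N=J-2\nu$, shows that $(1+\cL)^\nu G(\cL)$ is bounded on $L^1(M)$. By Lemma~\ref{l: smoothing}, $G(\cL)$ is bounded from $L^1(M)$ to $\hu(M)$. This and Lemma~\ref{l: local} prove~(i).
\end{proof}

\section{On multipliers that are singular at the origin}\label{s: singular}

We shall split $F$ into a regular multiplier and a multiplier defined on the whole sector $S_p$. Recall that $S_1$ is the right half plane.

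\begin{lemma}\label{l: sector}
Suppose that $F$ is holomorphic in $S_p$, and that $|\la^jF^{(j)}(\la)|\le1$ there for $j\le2$. Then $\opn{F(\cL)}p\le C$ if $p>1$, and $F(\cL)$ is of weak type $1$ with constant at most $C$ if $p=1$.
\end{lemma}

\begin{proof}
For $p>1$ this is a special case of \cite[Thm~1]{CaD}. That theorem applies to every generator of a symmetric contraction semigroup, and to bounded holomorphic functions on $S_p$ whose boundary values satisfy a H\"ormander condition of order $>3/2$.

Suppose that $p=1$. The argument below is a form of the obstacle method of \cite{CJLL,Ou}. Set $B(\la)=2\sqrt{\pi\la}\,F(\la)$, so that $|B''(\la)|\le C|\la|^{-3/2}$. By inverting the Laplace transform along the line $\Re\la=1/t$, we find a function $\phi$ with $\|\phi\|_\infty\le C$ such that $-B''(\la)=\int_0^\infty e^{-t\la}\,t^{1/2}\phi(t)\wrt t$. Then
$$
B(\la)=\int_0^\infty(1-e^{-t\la})\,\phi(t)\,t^{-3/2}\wrt t\qquad\forall\la>0,
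$$
for both sides are $O(\sqrt\la)$ and have the same second derivative. We may assume that $|\phi|\le1$ and $F(0)=0$. For $\eta>0$ set
$$
A_\eta(\la)=\eta+\int_\eta^\infty(1-e^{-t\la})\,t^{-3/2}\wrt t,
\qquad
B_\eta(\la)=\int_\eta^\infty(1-e^{-t\la})\,\phi(t)\,t^{-3/2}\wrt t.
$$
The quotients $F_\eta=B_\eta/A_\eta$ are bounded by $1$ and converge to $F$ pointwise on $[0,\infty)$ as $\eta\to0$. Thus it suffices to prove a uniform weak type estimate for $F_\eta(\cL)f$, where $f\ge0$ is in $L^1\cap L^2$.

Set $N=\int_\eta^\infty t^{-3/2}\wrt t$ and $\cQ=\int_\eta^\infty\cH_t\,t^{-3/2}\wrt t$, and fix $\kappa>0$. By the contraction principle, the equation
$$
(\eta+N)\,u=(f+\cQ u-\kappa)^+
$$
has a solution $u\ge0$ in $L^1\cap L^2$. Define
$$
g=f-A_\eta(\cL)u=\min(f+\cQ u,\kappa).
$$
Since $\int\cQ u\wrt\mu\le N\int u\wrt\mu$, we have $\|g\|_1\le\|f\|_1$. On the set $E=\{u>0\}$ we have $g=\kappa$, whence $\mu(E)\le\|f\|_1/\kappa$. Outside $E$ we have $|B_\eta(\cL)u|\le\cQ u\le g$. Finally, $F_\eta(\cL)f=F_\eta(\cL)g+B_\eta(\cL)u$, so that
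$$
\mu\big(\{|F_\eta(\cL)f|>\kappa\}\big)\le\mu(E)+4\kappa^{-2}\|g\|_2^2\le5\,\|f\|_1/\kappa.\qedhere
$$
\end{proof}

\begin{lemma}\label{l: weak}
If $\|F\|_{1;J}\le1$, then $F(\cL)$ is of weak type $1$ with constant at most $C$.
\end{lemma}

\begin{proof}
We saw that $F(\cL)=T+G(\cL)$, where $T=m_1(\sqrt\cL)$ and $G(\cL)$ is bounded on $L^1(M)$. Observe that the proof of \eqref{f: atom} uses only the support, the cancellation and the $L^1$ norm of $a$. Hence the proof of Lemma~\ref{l: local} shows that
\begin{equation}\label{f: Hormander}
\|Ta\|_{L^1(M\setminus3B)}\le C\,\|a\|_1
\end{equation}
for every $a$ in $L^2(M)$ with vanishing integral and support in a ball $B$ of radius at most $1$. For larger balls the left hand side vanishes.

Since $T$ enlarges supports by at most $1$, a covering with bounded overlap reduces the weak type estimate to functions $f$ in $L^2(M)$ supported in a unit ball $B_0$. Then $Tf$ is supported in $2B_0$, so that the estimate is trivial at heights $\kappa\le C\|f\|_1/\mu(B_0)$. At greater heights the Calder\'on--Zygmund decomposition of $f$ \cite[Ch.~III]{CW} involves only balls of bounded radius, for which $\mu$ is uniformly doubling. As in \cite{CW}, the good part is estimated by the $L^2$ bound and the bad part by \eqref{f: Hormander}.
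\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: main}: conclusion]
If $p>1$ and $b>0$, then $0\notin\Om_p$, and (ii) is \eqref{f: regular}. In the remaining cases normalise $[F]_{p;J}$, or $[F]_{1;3J+2}$ if $p=1$, to be $1$. We first construct an extension $\widetilde F$ of $F$ to $S_p\cap D$, where $D$ is a small disc centred at $0$.

If $p>1$ and $b=0$, then we may take $\widetilde F=F$, by Lemma~\ref{l: Omega}~(iii). If $p=1$, set $K=2J+2$ and $\la_y=y^2/(4\beta^2)+iy$. For $\la=x+iy$ with $0<x\le y^2/(4\beta^2)$, define
$$
\widetilde F(\la)=\sum_{j<K}\frac{F^{(j)}(\la_y)}{j!}\,(\la-\la_y)^j.
$$
At such points
$$
\overline\partial\widetilde F(\la)=\frac{i}{2\,(K-1)!}\,\frac{\mathrm d\la_y}{\mathrm dy}\,F^{(K)}(\la_y)\,(\la-\la_y)^{K-1}.
$$
In $D$ we have $|\la-\la_y|\le Cy^2$, and $|\la|$ and $|\la_y|$ are comparable to $|y|$. Therefore the derivatives of order $l\le J$ of $\overline\partial\widetilde F$ are $O(|y|^{K-2-2l})$, hence bounded, and they vanish on $\partial\Om_1$. Moreover, the derivatives of $\widetilde F$ and of $F$ up to order $J$ match on $\partial\Om_1\setminus\{0\}$, and $|\partial_x^j\widetilde F(\la)|\le C|\la|^{-j}$ for $j\le2$.

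In both cases, choose $\chi$ in $C_c^\infty(D)$ equal to $1$ near $0$. Then $\overline\partial(\chi\widetilde F)$ belongs to $W^{J,\infty}(S_p)$. Extend it to a function $g$ in $W^{J,\infty}(\BC)$ supported in $2D$ \cite[Ch.~VI]{St}, and denote by $v$ the convolution of $g$ with $1/(\pi\la)$. Then $\overline\partial v=g$, and $|\nabla^jv(\la)|\le C\jb\la^{-1-j}$ for $j\le J$. Set
$$
F_1=\chi\widetilde F-v\quad\text{in }S_p,\qquad F_2=(1-\chi)F+v\quad\text{in }\Om_p^\circ.
$$
Both functions are holomorphic, and $F=F_1+F_2$ in $\Om_p^\circ$. Lemma~\ref{l: sector} applies to $F_1/C$. Since $\|F_2\|_{p;J}\le C$, either \eqref{f: regular} or Lemma~\ref{l: weak} applies to $F_2$. This proves (ii) and~(iii).
\end{proof}

\section{Sharpness}\label{s: sharp}

\begin{theorem}\label{t: sharp}
Suppose that $n\ge2$, $\beta>0$ and $0\le b\le\beta^2$. There exists an $n$-dimensional Cartan--Hadamard manifold with bounded curvature and bottom of the spectrum $b$, which satisfies \eqref{f: growth} with $\alpha=0$, and on which the following hold for every $p\neq2$:
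\begin{enumerate}
\item[(i)] if $F$ is bounded and continuous on $\BR$ and $F(\cL)$ is bounded on $L^p(M)$, then the restriction of $F$ to $(b,\infty)$ extends to a bounded holomorphic function in $\Om_p^\circ$;
\item[(ii)] the $L^p$ spectrum of $\cL$ is $\Om_p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $\kappa_0=2\sqrt b/(n-1)$, $\kappa_1=2\beta/(n-1)$ and
$$
\kappa(r)=\kappa_0+(\kappa_1-\kappa_0)\sin^2\log(1+r^2).
$$
Let $\psi$ solve $\psi''=\kappa^2\psi$, with $\psi(0)=0$ and $\psi'(0)=1$. Let $M$ be $\BR^n$ with the metric $\mathrm dr^2+\psi(r)^2g_{\mathbb S^{n-1}}$. Since $(\psi')^2-1=\int_0^r\kappa^2(\psi^2)'$, all sectional curvatures lie in $[-\kappa_1^2,-\kappa_0^2]$. Hence \eqref{f: growth} holds with $\alpha=0$, and the bottom $b'$ of the spectrum is at least $b$, by McKean's theorem \cite{Mc}. Below, $\Om_p$ is defined by means of the given number $b$. By duality we may assume that $p<2$.

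First we prove (i). Fix $\gamma>0$ in $[\sqrt b,\beta]$, set $\kappa_*=2\gamma/(n-1)$, and choose $r_j\to\infty$ such that $\kappa(r_j)=\kappa_*$. Then $\kappa(r_j+\cdot)\to\kappa_*$ locally uniformly. The function $u=\psi'/\psi$ is positive, is bounded on $[1,\infty)$, and satisfies $u'=\kappa^2-u^2$. The only bounded nonnegative solution of $v'=\kappa_*^2-v^2$ on $\BR$ is the constant $\kappa_*$. Thus, by the Ascoli--Arzel\`a theorem, $u(r_j+\cdot)\to\kappa_*$ and $u'(r_j+\cdot)\to0$ locally uniformly.

The map $g\mapsto\psi^{-(n-1)/2}g$ identifies $L^2(0,\infty)$ with the radial functions in $L^2(M)$. It turns $\cL$ into a self adjoint operator which acts on test functions as $-\partial^2+W$, where $W=\frac{n-1}2u'+\frac{(n-1)^2}4u^2$. Extend this operator by $0$ on $L^2(-\infty,0)$, and denote by $A_j$ its conjugate by the translation by $r_j$.

Since $W(r_j+\cdot)\to\gamma^2$, we have $A_jg\to(\gamma^2-\partial^2)g$ for all $g$ in $C_c^\infty(\BR)$, which is a core for the limit. Hence $A_j$ converges in the strong resolvent sense, and $F(A_j)\to F(\gamma^2-\partial^2)$ strongly. Furthermore $\big(\psi(r_j+r)/\psi(r_j)\big)^{(n-1)/2}\to e^{\gamma r}$ locally uniformly. By testing $F(\cL)$ on translates of functions $g_1$ and $g_2$ in $C_c^\infty(\BR)$, we obtain
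$$
\Big|\int_\BR\big[F(\gamma^2-\partial^2)g_1\big]\,g_2\wrt r\Big|
\le\opn{F(\cL)}p\;\|e^{\delta\gamma r}g_1\|_p\;\|e^{-\delta\gamma r}g_2\|_{p'}.
$$
Denote by $K$ the convolution kernel of $F(\gamma^2-\partial^2)$, which is even. The estimate above shows that $e^{\eta r}K$ convolves $L^p(\BR)$ into itself, with norm at most $\opn{F(\cL)}p$, for $\eta=\pm\delta\gamma$. By interpolation the same holds for $|\eta|\le\delta\gamma$.

The Fourier--Laplace transform of $K$ therefore extends $F(\gamma^2+\zeta^2)$ to an even holomorphic function in the strip $|\Im\zeta|<\delta\gamma$, bounded by $\opn{F(\cL)}p$. So $F$ extends from $[\gamma^2,\infty)$ to the interior of $P_p(\gamma)$. Any two of these extensions agree, because the intersection of their domains is convex and contains a half line. The union of the domains is convex, open and dense in $\Om_p$, hence equal to $\Om_p^\circ$. This proves (i).

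Next we prove (ii). One inclusion follows from Corollary~\ref{c: resolvent}, since $b'\ge b$. Suppose that a nonreal point $\la$ of $\Om_p^\circ$ is not in the $L^p$ spectrum. If $f$ is in $L^p\cap L^2$ and $v$ is the $L^p$ solution of $(\cL-\la)v=f$, then
$$
v=e^\la\,\cH_1v+\int_0^1e^{t\la}\,\cH_tf\wrt t.
$$
Since $V(x,1)$ is bounded away from $0$, $\cH_1$ maps $L^p(M)$ to $L^2(M)$. Thus $v$ is in $L^2(M)$, and the $L^p$ and $L^2$ resolvents agree. Then (i) applies to $F(x)=(x-\la)^{-1}$, which is absurd. As the spectrum is closed, (ii) follows.

Finally, by comparing (ii) with Corollary~\ref{c: resolvent} for one $p$ in $(1,2)$, we see that $b'=b$.
\end{proof}

\section{The case of graphs}\label{s: graphs}

Consider an infinite connected locally finite graph with symmetric positive weights $\mu_{xy}$ on its edges. Set $\mu(x)=\sum_y\mu_{xy}$ and $\cP f(x)=\mu(x)^{-1}\sum_y\mu_{xy}f(y)$. Assume that, for some $\alpha\ge0$ and $\beta>0$,
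$$
\mu\big(\{y:d(x,y)\le r\}\big)\le C\,(1+r)^\alpha e^{2\beta r}\mu(x)\qquad\forall x\quad\forall r\ge0.
$$
Define $\gamma_0\ge0$ by $\opn\cP2=1/\cosh\gamma_0$. The test functions $e^{-a\,d(x,\cdot)}$, $a>\beta$, show that $\gamma_0\le\beta$. Denote by $\Sigma_p$ the convex hull of the elliptic regions
$$
E_p(\gamma)=\Big\{\frac{\cosh\zeta}{\cosh\gamma}:|\Re\zeta|\le\delta\gamma\Big\},\qquad\gamma_0\le\gamma\le\beta.
$$
If $e^{2\gamma}$ is an integer, then $E_p(\gamma)$ is the $L^p$ spectrum of the simple random walk on the homogeneous tree of degree $e^{2\gamma}+1$ \cite{FP}. Note that $\Sigma_1=E_1(\beta)$ has semiaxes $1$ and $\tanh\beta$.

\begin{theorem}
The $L^p$ spectrum of $\cP$ is contained in $\Sigma_p$. Suppose that $J$ is an integer $>1+(\alpha+1)/2$, and that $F$ is holomorphic in the interior of $\Sigma_p$, with bounded derivatives up to order $J$. Then $F(\cP)$ is bounded on $L^p(\mu)$.
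\end{theorem}

\begin{proof}
For $\sigma$ in $[0,1]$ set
$$
k(\sigma,\theta,\gamma)=\frac{(\cosh^2\sigma\gamma-s^2)^{1/2}}{\cosh\gamma}.
$$
The maximum of $\Re(e^{i\theta}\la)$ on $E_p(\gamma)$ is $k(\delta,\theta,\gamma)$. We shall prove that
\begin{equation}\label{f: graph}
\opn{e^{z\cP}}p\le C\,(1+|z|)^{(\alpha+1)/2}\exp\Big(|z|\max_{\gamma_0\le\gamma\le\beta}k(\delta,\theta,\gamma)\Big)\qquad\forall z\in\BC.
\end{equation}
This suffices. Indeed, as in Corollary~\ref{c: resolvent}, \eqref{f: graph} implies that the resolvent has norm at most $C\rho^{-1}(1+1/\rho)^{(\alpha+1)/2}$ at distance $\rho$ from $\Sigma_p$. The proof of Lemma~\ref{l: global} then applies, and only the sum over $l$ remains, because $\Sigma_p$ is compact.

Suppose that $2\le q<\infty$, $\sigma=1-2/q$, and that $W$ is a positive function whose logarithm is Lipschitz. Take a nowhere vanishing $u$ of norm $1$ in $L^q(W\mu)$, and set $U=W|u|^q$. On the oriented edge $(x,y)$ define $A$, $B$ and $\pi_{xy}$ by
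$$
e^{2A}=\frac{U(x)}{U(y)},\qquad e^{2B}=\frac{W(x)}{W(y)},\qquad\pi_{xy}=\tfrac12\,\mu_{xy}\big(U(x)+U(y)\big).
$$
The numbers $\pi_{xy}$ add up to $1$. We have $u(y)/u(x)=e^{(1-\sigma)(B-A)+iY}$ for some real $Y$. By symmetrising in $x$ and $y$ we obtain
$$
\sum_x\cP u\;|u|^{q-2}\,\overline u\,W\mu=\sum_{x,y}\pi_{xy}\,\frac{\cosh\big(\sigma A+(1-\sigma)B+iY\big)}{\cosh A}.
$$
Therefore
\begin{equation}\label{f: range}
\Re\Big(e^{i\theta}\sum_x\cP u\;|u|^{q-2}\,\overline u\,W\mu\Big)
\le\sum_{x,y}\pi_{xy}\,\frac{\big[\cosh^2(\sigma A+(1-\sigma)B)-s^2\big]^{1/2}}{\cosh A}.
\end{equation}
Nowhere vanishing functions are dense. Thus, by differentiating the norm, we see that if the right hand side of \eqref{f: range} never exceeds $\omega$, then $e^{z\cP}$ has norm at most $e^{\omega|z|}$ on $L^q(W\mu)$.

\emph{The case $p=1$.} We may assume that $s\ne0$. Take $W=e^{-2a\,d(x_0,\cdot)}$, where $a=\beta+1/(1+|z|)$, so that $|B|\le a$. Choose $\sigma=1-s^2/\cosh^2a$. Since $\cosh^2$ is convex,
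$$
\cosh^2(\sigma A+(1-\sigma)B)-s^2\le\sigma\cosh^2A+(1-\sigma)\cosh^2a-s^2=\sigma\cosh^2A.
$$
So we may take $\omega=\sqrt\sigma=k(1,\theta,a)$, which is at most $k(1,\theta,\beta)+C/(1+|z|)$. Hence
$$
|e^{z\cP}f(x_0)|\le C\,e^{|z|k(1,\theta,\beta)}\Big[\frac1{\mu(x_0)}\sum_xW\mu\Big]^{1/q}\|f\|_\infty.
$$
The bracket is at most $C(1+|z|)^{\alpha+1}$, and \eqref{f: graph} follows by duality.

\emph{The case $p>1$.} We may assume that $p>2$. Observe that $\cosh\sigma\gamma$ is a concave function of $\cosh\gamma$, and that $t\mapsto(t^2-s^2)^{1/2}$ is concave and increasing on $[1,\infty)$. If $K$ is concave, then so is $t\mapsto tK(1/t)$. Hence $k(\sigma,\theta,\gamma)$ is a concave function of $1/\cosh\gamma$.

Take $W=1$ in \eqref{f: range}. Since
$$
\sum_{x,y}\frac{\pi_{xy}}{\cosh A}=\sum_x\sqrt U\;\cP\sqrt U\;\mu\le\frac1{\cosh\gamma_0},
$$
Jensen's inequality gives
\begin{equation}\label{f: unweighted}
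\opn{e^{z\cP}}q\le\exp\Big(|z|\sup_{\gamma\ge\gamma_0}k(\sigma,\theta,\gamma)\Big).
\end{equation}
If $\partial_\gamma k(\delta,\theta,\beta)\le0$, then by concavity the supremum for $q=p$ is attained in $[\gamma_0,\beta]$, and \eqref{f: graph} holds.

Otherwise, choose $T>0$ and $w_0$ with $\Re w_0=\delta$ such that $z=z(w_0)$, where $z(w)=T/\sinh\beta w$. Suppose that $\Re w=\sigma\in(0,1]$ and $\vartheta=\arg z(w)$. Then
$$
\cosh^2\sigma\beta-\sin^2\vartheta=\frac{\cosh^2\sigma\beta\,\sinh^2\sigma\beta}{|\sinh\beta w|^2}.
$$
It follows that $|z(w)|\,k(\sigma,\vartheta,\beta)=T\Re(\coth\beta w)/\cosh\beta$, and that $\partial_\gamma k(\sigma,\vartheta,\beta)$ has the sign of
$$
\sigma\,|\sinh\beta w|^2-\tanh\beta\,\cosh\sigma\beta\,\sinh\sigma\beta.
$$
Denote by $O$ the part of the strip $0<\Re w<1$ where this expression is positive. Then $w_0$ is in $O$, and $|\sinh\beta w|^2\ge\beta\tanh\beta$ in $\overline O$. With $f_w$ and $g_w$ as in the proof of Theorem~\ref{t: heat}, the function
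$$
\Phi(w)=\exp\Big(-\frac{T\coth\beta w}{\cosh\beta}\Big)\sum_x\big(e^{z(w)\cP}f_w\big)\,g_w\,\mu
$$
is therefore holomorphic in $O$, and bounded and continuous in $\overline O$.

Suppose that $w$ is in $\partial O$. If $\Re w=0$, then $z(w)$ and $\coth\beta w$ are imaginary, and $|\Phi(w)|\le1$. If $0<\Re w<1$, then $\partial_\gamma k(\sigma,\vartheta,\beta)=0$, so that $k(\sigma,\vartheta,\cdot)$ attains its maximum at $\beta$, and $|\Phi(w)|\le1$ by \eqref{f: unweighted}. If $\Re w=1$, then $|\Phi(w)|\le C(1+T)^{(\alpha+1)/2}$, by the case $p=1$. By the Phragm\'en--Lindel\"of principle the last bound holds also at $w_0$. Since $T\le|z|\cosh\beta$, this proves \eqref{f: graph} and the theorem.
\end{proof}

\end{document}
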